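\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\para}{\par\medskip\refstepcounter{Theorem}\noindent\textbf{\theTheorem.} }

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fX}{\mathfrak X}
\newcommand{\F}{\mathbb F}
\newcommand{\dR}{\mathsf{dR}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\Hig}{\mathsf{Hig}}
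\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\sHom}{\underline{\mathsf{Hom}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}

\title{Hodge theorem for the logarithmic de Rham complex\\ of an arbitrary divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

For a smooth variety of dimension less than $p$ with a reduced normal crossing divisor, Hablicsek \cite{Hab} characterized liftability modulo $p^2$ by the triviality of a line bundle on a derived self-intersection, and by the formality of the logarithmic de Rham complex. We extend this theorem to arbitrary effective Cartier divisors, possibly singular or non-reduced, on pseudo-rational local complete intersections of dimension at most $p$. The de Rham complex then has infinitely many graded pieces in general. All of them split off as soon as there is a lifting to which every arc lifts. The condition on arcs is automatic for normal crossings. We show that formality holds without it on smooth surfaces, and that it cannot be dropped on threefolds.

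\section{Introduction}

\para Let $k$ be a perfect field of characteristic $p>0$, and let a prime denote the Frobenius twist. Deligne and Illusie \cite{DI} proved that the de Rham complex of a smooth variety of dimension less than $p$ is the direct sum of its cohomology sheaves if the variety lifts to $W_2(k)$. The logarithmic version is in \cite[4.2]{DI} and \cite[4.12]{Kat}. Following \cite{OV} and \cite{ACH}, Hablicsek viewed the dual of the logarithmic de Rham complex as a line bundle on the derived self-intersection of the zero section of the logarithmic cotangent bundle. His main result concerns this \emph{associated line bundle}.

\begin{Theorem}[\cite{Hab}]\label{thm:hab}
Let $D$ be a reduced normal crossing divisor on a smooth variety $X$ with $\dim X<p$. The following are equivalent: (1) $(X,D)$ lifts to $W_2(k)$; (2) the associated line bundle is trivial; (3) the parabolic algebra of logarithmic differential operators splits to first order along the zero section; (4) $F_*\Omega^\bullet_X(\log D)$ is formal, with trivial parabolic structure.
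\end{Theorem}

\para Later work has clarified the role of the dimension. Petrov found liftable varieties of dimension $p+1$ whose de Rham complex is not formal \cite{Pe1}, and he proved formality for smooth quasi-$F$-split varieties of any dimension \cite{Pe2}. Ishizuka and Yoshikawa \cite{IY} showed that, for simple normal crossing pairs, formality is equivalent to the splitting of the unit $\cO_{X'}\to F_*\Omega^\bullet_X(\log D)$.

Less is known in the presence of singularities. The natural object is then the complex $\dR$ which computes logarithmic crystalline cohomology over $k$. It has a conjugate filtration $\Fil_m$ with graded pieces $\wedge^mL[-m]$, where $L$ is the logarithmic cotangent complex of $(X',D')$. We call $\dR$ \emph{formal} if this filtration splits. Bhatt identified the first extension class with the obstruction to lifting, and proved formality when Frobenius lifts as well \cite[\S3]{Bh1}. Without a lift of Frobenius, the argument of Deligne and Illusie splits only $\Fil_{p-1}$. At a singular point $\wedge^mL$ is non-zero for every $m$, so this argument never reaches the whole complex, however large $p$ is. The problem of treating non-reduced divisors is also raised in \cite[\S3]{Hab}.

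\para\label{par:setting} We work in the following generality. Let $Y$ be smooth, let $\Delta\subset Y$ be a reduced normal crossing divisor, and let $X\subset Y$ be an integral closed local complete intersection not contained in $\Delta$. We write $(X,D)$ for $X$ with the induced logarithmic structure and call it a \emph{logarithmic variety}. The case $X=Y$ is that of Theorem \ref{thm:hab}.

A smooth variety $X$ with \emph{any} effective Cartier divisors $D_1,\dots,D_r$ is a logarithmic variety. Indeed, their equations embed $X$ in the total space $Y$ of $\bigoplus\cO(D_i)$, and we let $\Delta$ be the union of the coordinate hyperplanes. The same applies to a quasi-projective local complete intersection, after embedding it in a smooth variety to which the $\cO(D_i)$ extend.

We say that $X$ is \emph{pseudo-rational} if it is normal and $b_*\omega_B=\omega_X$ for every proper birational $b\colon B\to X$ with $B$ normal. Smooth varieties have this property.

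\para\label{par:arcs} A \emph{lifting} of $(X,D)$ is a flat lifting $\wt X$ to $W_2(k)$ together with a lifting of the logarithmic structure. This means that, \'etale locally, the restriction $D_i$ of each branch of $\Delta$ is lifted to a Cartier divisor $\wt D_i$. An \emph{arc} is a dominant $k$-morphism $\gamma\colon\Spec\kappa[[t]]\to X$, with $\kappa$ an algebraically closed extension of $k$. It \emph{lifts} if it extends to $\wt\gamma\colon\Spec W_2(\kappa)[[t]]\to\wt X$ so that each $\wt\gamma^*\wt D_i$ is defined by a power of $t$.

A \emph{retraction} of $\dR$, or of $\Fil_1$, is a left inverse of the unit in the derived category of $X'$. As we explain in Section \ref{sec:line}, retractions of $\dR$ are the trivializations of the associated line bundle, and retractions of $\Fil_1$ are its first order trivializations. Along an arc there is a canonical retraction
\[
\rho_\gamma\colon\gamma^*\dR\longrightarrow\kappa[[t]]\longrightarrow\kappa[[t^p]].
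\]
The first map restricts functions to the arc and kills forms of positive degree. The second discards the monomials whose exponent is prime to $p$. We call a retraction \emph{normalized} if it agrees with $\rho_\gamma$ on $\gamma^*\Fil_1$ for every arc $\gamma$.

Finally, in Section \ref{sec:sat} we construct a \emph{saturation} $\dR^\flat$ of $\dR$ on the Riemann--Zariski space of $X$. Its cohomology sheaves are the exterior powers of a vector bundle of rank $\dim X$. We can now state our main result.

\begin{Theorem}\label{thm:main}
Let $(X,D)$ be a logarithmic variety with $X$ pseudo-rational and $\dim X\le p$. The following are equivalent.
\begin{itemize}
\item[(1)] $(X,D)$ has a lifting to $W_2(k)$ to which every arc lifts.
\item[(2)] The associated line bundle has a normalized trivialization.
\item[(3)] The associated line bundle has a normalized first order trivialization.
\item[(4)] There is a splitting $\dR\cong\bigoplus_{m\ge0}\wedge^mL[-m]$ of the conjugate filtration whose component $\dR\to\cO_{X'}$ is normalized.
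\item[(5)] $\dR^\flat$ is isomorphic to the direct sum of its shifted cohomology sheaves.
\end{itemize}
\end{Theorem}

If $X=Y$, then arcs lift to every lifting, and every retraction is normalized because $L$ is a vector bundle. In that case (3) says that $\tau^{\le1}\dR$ splits, which is equivalent to the first order splitting in Theorem \ref{thm:hab} by \cite[\S6]{Hab}. The parabolic structure is always trivial (Remark \ref{rem:par}). Thus Theorem \ref{thm:main} extends Theorem \ref{thm:hab}. The bound $\dim X\le p$ is optimal by \cite{Pe1}.

Resolution of singularities is not used, and (1) can hold even when the support of $D$ is a smooth divisor which does not lift with $X$ (Remark \ref{rem:examples}). We obtain a Hodge decomposition in all degrees, which also applies to complete intersections with arbitrary singularities.

\begin{Corollary}\label{cor:hodge}
Under the equivalent conditions of Theorem \ref{thm:main}, for every $m$ we have
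\[
H^m_{\rm crys}((X,D)/k)\cong\bigoplus_{j\ge0}H^{m-j}(X',\wedge^jL).
\]
Suppose that $D$ is given by divisors $D_1,\dots,D_r$ and that $Z=D_1\cap\dots\cap D_l$ has codimension $l$. Then the non-logarithmic complex $\dR_Z$ of the possibly non-reduced scheme $Z$ is formal, and $H^m_{\rm crys}(Z/k)\cong\bigoplus_jH^{m-j}(Z',\wedge^jL_{Z'/k})$.
\end{Corollary}

\para One would like to delete the arcs from the statement, so that $\dR$ is formal exactly when $(X,D)$ lifts. Our second theorem shows that for smooth $X$ this holds up to dimension two and no further.

\begin{Theorem}\label{thm:flat}
Let $(X,D)$ be a logarithmic variety. If $\dR$ is formal, then $(X,D)$ lifts to $W_2(k)$.
\begin{itemize}
\item[(a)] The converse holds if $\dim X\le p$ and the locus where $L$ is not a vector bundle is affine, for instance finite. Here $X$ need not be pseudo-rational.
\item[(b)] The converse holds for every $D$ if $X$ is a smooth surface.
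\item[(c)] For every $p$ and $k$ algebraically closed, there is a smooth projective threefold with two effective divisors which lifts to $W(k)$ and whose complex $\dR$ is not formal.
\end{itemize}
\end{Theorem}

We do not know whether pseudo-rationality can be removed from Theorem \ref{thm:main}. Also, the spaces in Corollary \ref{cor:hodge} can be infinite dimensional, and we make no claim about the Hodge-to-de Rham spectral sequence of a singular pair.

\para The main new ingredient is the saturation. Its construction rests on Gabber's Cartier isomorphism for valuation rings \cite{KST}. It produces an abstract Koszul complex in the sense of \cite{AS}, to which the multiplicative argument of \cite{DI} applies. Sections \ref{sec:line} and \ref{sec:lift} adapt known ideas. That a retraction gives a full decomposition is the principle behind \cite{ACH}, \cite{Hab} and \cite[Theorem A]{IY}; it reflects the torsor structure of the de Rham stack \cite{BL}. The relation between liftings and first order splittings goes back to \cite{DI}, and singular versions are in \cite{Bh1} and \cite{Ter}. We give direct proofs because we need explicit local formulas.

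\para Section \ref{sec:back} introduces the complex $\dR$ and its local structure. Section \ref{sec:line} treats the associated line bundle, and Section \ref{sec:lift} relates liftings of arcs to normalized retractions. The saturation is constructed in Section \ref{sec:sat}. The results stated above are proved in Section \ref{sec:proof}.

\section{Background on singular logarithmic schemes}\label{sec:back}

In this section we describe the de Rham complex of a regular embedding. Here and in Section \ref{sec:line}, $X\subset Y$ may be any closed subscheme whose ideal $I$ is locally generated by a regular sequence. The scheme $Y$ is separated and of finite type. We omit $F_*$ from the notation, and we identify the twist $A'$ of a reduced ring $A$ with $A^p$.

\para Put $\Omega'=\Omega^1_{Y'}(\log\Delta')|_{X'}$ and $E=I'/I'^2$, so that $L=[E\to\Omega']$. For any map of vector bundles $E\to\Omega'$ let
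\[
H(E)=\Gamma(E)\otimes\wedge^\bullet\Omega'
\]
be the Koszul complex, where $\Gamma$ denotes divided powers. It is the direct sum of the complexes
\[
\wedge^mL[-m]=[\Gamma^mE\to\Gamma^{m-1}E\otimes\Omega'\to\dots\to\wedge^m\Omega'],
\]
placed in degrees $0,\dots,m$. The symmetric algebra $S(E^\vee)$ acts on $\Gamma(E)$ by contraction. We write $z^\beta$ and $\xi^{[\beta]}$ for dual monomial bases of these two algebras.

\para Let $\cD$ be the ring of crystalline logarithmic differential operators of $(Y,\Delta)$. Let $\cO'$ be a sheaf of $\cO_{Y'}$-algebras on a space over $Y$, for example $\cO_{X'}$, and keep the notation $\Omega'$ for $\Omega^1_{Y'}(\log\Delta')\otimes\cO'$. By a \emph{connection} we mean a left $\cD\otimes_{\cO_{Y'}}\cO'$-module $\cM$ with locally nilpotent $p$-curvature. We denote its de Rham complex by
\[
\DR(\cM)=\cM\otimes_{\cO_Y}\Omega^\bullet_Y(\log\Delta),
\]
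and the \emph{negative} of its $p$-curvature by $\psi\colon\cM\to\cM\otimes\Omega'$.

\'Etale locally $Y$ has coordinates $y_1,\dots,y_N$ with $\Delta=\{y_1\cdots y_N=0\}$; the coordinates which do not define branches are taken to be units. The words \emph{in coordinates} will mean on stalks, after such an \'etale base change. Put $e_a=d\log y_a$ and $e'_a=d\log y'_a$, and let $\nabla_a$ be the action of $y_a\partial/\partial y_a$. Then
\[
\psi=\sum_a\psi_ae'_a,\qquad \psi_a=\nabla_a-\nabla_a^p=\nabla_aq_a,\qquad q_a=1-\nabla_a^{p-1}.
\]
Hence $\cM$ is the direct sum of the generalized eigenspaces $\cM^\alpha$, $\alpha\in\F_p^N$, of the commuting operators $\nabla_a$. We call $\alpha$ the \emph{weight}. On $\cM^0$ the operator $q_a$ is invertible, and
\begin{equation}\label{eq:nabla}
\nabla_a=\psi_a+\psi_a^p+\psi_a^{p^2}+\cdots.
\end{equation}

\begin{Definition}
Let $E\to\Omega'$ be a map of vector bundles over $\cO'$. A \emph{connection of type $E$} is a connection $\cM$ with a horizontal section $1$ and a locally nilpotent action of $S(E^\vee)$ which commutes with $\cD$ and induces $\psi$. We require that in coordinates there be an $S(E^\vee)$-linear isomorphism $\cM^0\cong\Gamma(E)$ sending $1$ to $1$.
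\end{Definition}

We filter such a connection by the annihilators $\cM_{\le j}$ of $S^{j+1}(E^\vee)$, and we filter $H(E)$ by the degree in $\Gamma(E)$.

\begin{Lemma}\label{lem:local}
Let $\cM$ be of type $E$. In coordinates, the part of $\DR(\cM)$ of non-zero weight is filtered acyclic. The part of weight zero is isomorphic to $H(E)$ as a filtered complex, by a map sending each product $e_J=\bigwedge_{a\in J}e_a$ to $e'_J$.
\end{Lemma}

\begin{proof}
The complex $\DR(\cM)$ is the Koszul complex of the $\nabla_a$. If $\alpha_a\ne0$, then $\nabla_a$ is invertible on every $\cM^\alpha_{\le j}$. On $\cM^0$ the substitution $e_a\mapsto q_ae'_a$ is an isomorphism onto the Koszul complex of the $\psi_a$, which is $H(E)$. Finally $q_a(1)=1$.
\end{proof}

\para\label{par:pd} Let $\cP$ be the divided power envelope of $X$ in $Y$, and define
\[
\dR=\DR(\cP).
\]
This complex computes logarithmic crystalline cohomology over $k$ \cite[6.4]{Kat}. If the regular sequence $s_1,\dots,s_c$ generates $I$, then $\cP=\cO_Y\otimes_{k[s]}k\langle s\rangle$. It is free over $\cO_Y/(s_1^p,\dots,s_c^p)$ on the divided monomials $s^{[p\beta]}$. In particular $\dR$ is a bounded complex of flat $\cO_{X'}$-modules.

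The operators $z_b=-(\partial/\partial s_b)^p$ of $k\langle s\rangle$ extend to commuting, horizontal, $\cO_Y$-linear derivations of $\cP$. Since $p$-curvature commutes with pullback, $\psi=\sum z_b\otimes ds'_b$. The derivation $\sum z_b\otimes s'_b\colon\cP\to\cP\otimes E$ is independent of the generators, because it sends $s^{[m]}$ to $-s^{[m-p]}\otimes s'$ for every $s\in I$. It suffices to check this formula for the universal element $s=\sum f_bs_b$ on $\mathbb A^{2c}$. There $E\to\Omega'$ is a split injection, and the formula is the one for $\psi(s^{[m]})$.

Thus $S(E^\vee)$ acts on $\cP$, and $\gr_j\cP=\cO_Y\otimes_{\cO_{Y'}}\Gamma^jE$ with its canonical connection. It follows that in coordinates
\begin{equation}\label{eq:weights}
\cP=\bigoplus_{0\le\alpha_a<p}y^\alpha\cP^0,\qquad \gr_j\cP^0=\Gamma^jE.
\end{equation}
Choose a linear map $r\colon\cP^0\to\cO_{X'}$ with $r(1)=1$. The map $x\mapsto\sum r(z^\beta x)\xi^{[\beta]}$ is $S(E^\vee)$-linear and is the identity on graded pieces. So $\cP$ is of type $E$.

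\para The \emph{conjugate filtration} is the d\'ecalage \cite[1.3]{Del} of this filtration of $\dR$. In degree $i$ it is
\[
\Fil_m^i=\{x\in\DR(\cP_{\le m-i})^i : dx\in\DR(\cP_{\le m-i-1})^{i+1}\}.
\]
It is multiplicative, and for $X=Y$ it is the filtration by the truncations $\tau^{\le m}$. The Cartier isomorphism of $(Y,\Delta)$ gives $\cH^i\DR(\gr_j\cP)=\Gamma^jE\otimes\wedge^i\Omega'$, hence multiplicative maps $\Fil_m\to\wedge^mL[-m]$. By Lemma \ref{lem:local} they induce quasi-isomorphisms $\Fil_m/\Fil_{m-1}\to\wedge^mL[-m]$. In particular each $\Fil_m$ is a perfect complex.

\begin{Remark}\label{rem:par}
The parabolic structure of \cite{Hab} consists of the complexes $\DR(\cP\otimes\cO_Y(-j\Delta))$. By \eqref{eq:weights}, their parts of weight zero coincide for $1\le j\le p$. Each of these complexes is therefore quasi-isomorphic to $\dR\otimes\cO_{Y'}(-\Delta')$. So the parabolic structure is trivial, and we shall not carry it along.
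\end{Remark}

\section{The derived self-intersection and its line bundle}\label{sec:line}

In this section we show that one retraction splits the entire conjugate filtration.

\begin{Proposition}\label{prop:coaction}
For every connection $\cM$ of type $E$ there is a morphism
\[
\mu\colon\DR(\cM)\to\DR(\cM)\otimes H(E)
\]
in the derived category, natural in $(\cM,E)$, which Lemma \ref{lem:local} identifies in coordinates with the comultiplication of $H(E)$. For every retraction $\rho\colon\DR(\cM)\to\cO'$, the map
\[
\Phi_\rho=(\rho\otimes1)\mu\colon\DR(\cM)\to H(E)
\]
is an isomorphism whose component in $\cO'$ is $\rho$. For $\cM=\cP$ it splits the conjugate filtration.
\end{Proposition}

\begin{proof}
Let $\mathfrak m\subset\cD$ be the ideal generated by the central elements $\psi_a$. Embed $\cM$ in the coinduced connection
\[
G^0\cM=\varinjlim_m\sHom_{\cO_Y}(\cD/\mathfrak m^m,\cM).
\]
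In coordinates $G^0\cM=\cM\otimes_{\F_p}U^{\otimes N}$, where $U=\varinjlim(\F_p[t]/(t-t^p)^m)^*$ and $\nabla_a$ acts as $t$ on the $a$-th factor. Multiplication by $t$ is surjective on $U$ with kernel $\F_p$. Hence $\DR(G^0\cM)$ has cohomology only in degree zero, where it is $\cM$. Iterating with the cokernel gives a resolution $\cM\to G\cM$, exact and functorial in $\cM$, whose horizontal sections $(G\cM)^\nabla$ compute $\DR(\cM)$.

Let $\Hig(\cM)$ be the complex of connections $\cM\otimes\wedge^\bullet\Omega'$ with differential $\psi$. Horizontal sections are killed by $\psi$, so we have maps of total complexes
\begin{equation}\label{eq:zigzag}
\DR(\cM)\xrightarrow{\sim}\DR(G\cM)\xleftarrow{\sim}(G\cM)^\nabla\to\DR(\Hig\,G\cM)\xleftarrow{\sim}\DR(\Hig\,\cM).
\end{equation}
The map $\cM\to\cM\otimes\Gamma(E)$, $x\mapsto\sum z^\beta x\otimes\xi^{[\beta]}$, is horizontal. It is $S(E^\vee)$-linear for the action on the second factor, so it gives a map $\Hig(\cM)\to\cM\otimes H(E)$. We define $\mu$ by composing the latter with \eqref{eq:zigzag}. Its component in $\DR(\cM)\otimes\cO'$ is the identity.

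In coordinates, the substitution $e_a\mapsto e_a+q_ae'_a$ defines a chain map $\DR(\cM)\to\DR(\Hig\,\cM)$. It is natural in $\cM$, and it is the inclusion on horizontal sections. Hence it represents \eqref{eq:zigzag}. Under the isomorphism of Lemma \ref{lem:local}, $\mu$ therefore becomes the comultiplication.

Filter the target of $\mu$ through its second factor. Then all the maps above are filtered, and the arrows marked $\sim$ are filtered quasi-isomorphisms. For $x\in\Gamma^jE$, the map induced by $\mu$ on the cohomology of $\gr_j$ is
\[
xe'_J\longmapsto\sum_{J=J_1\sqcup J_2}\pm[e_{J_1}]\otimes xe'_{J_2}.
\]
The retraction kills the cohomology classes of positive degree. So $\Phi_\rho$ induces the identity on the cohomology of each $\gr_j$, and it is a filtered isomorphism. Taking the d\'ecalage gives the last assertion.
\end{proof}

\para\label{par:line} Put
\[
\cR_m=(\wedge^mL[-m])^\vee,\qquad \cR=\prod_{m\ge0}\cR_m,\qquad \cL=R\sHom(\dR,\cO_{X'}).
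\]
The complex $\cR_m$ lies in degrees $[-m,0]$. The Koszul algebra $\cR$ is the structure sheaf of the derived self-intersection of the zero section in the cotangent stack $[\Omega'/E]$, completed along $X'$. The dual of $\mu$ is a pairing $\cR\otimes\cL\to\cL$, which in coordinates is the multiplication of $\cR$. We call $\cL$ the \emph{associated line bundle}.

A retraction $\rho$ is a global section of $\cL$ with value $1$ on $X'$. By Proposition \ref{prop:coaction} it gives an isomorphism $\cR\cong\cL$, and this is what we mean by a trivialization. A first order trivialization is such a section of $\cL_1=\Fil_1^\vee$, which is locally $\cR_0\oplus\cR_1$. We write
\[
\cT=\cH^0(\cR_1)=\operatorname{coker}(\Omega'^\vee\to E^\vee),
\]
so that $\cH^0(\cR_m)=S^m\cT$. The support of $\cT$ is the locus where $L$ is not a vector bundle.

\begin{Lemma}\label{lem:extend}
If $H^1(X',\cR_j)=0$ for all $j>m$, then every retraction of $\Fil_m$ extends to $\dR$. In particular, $\dR$ is formal whenever $X$ is affine.
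\end{Lemma}

\begin{proof}
The obstruction to extending from $\Fil_{j-1}$ to $\Fil_j$ lies in $H^1(X',\cR_j)$. A compatible sequence of retractions extends to $\dR$, which is the homotopy colimit of the $\Fil_j$. For affine $X$, start with $m=0$ and apply Proposition \ref{prop:coaction}.
\end{proof}

\begin{Remark}
It follows that a projective local complete intersection $X$ with an isolated singular point $x$ has infinite dimensional crystalline cohomology over $k$. Bhatt \cite{Bh2} proved this when Frobenius lifts near $x$ and for certain cones, and his argument now applies in general. For $n=\dim X$, the complex $\dR/\Fil_n$ is acyclic on the smooth locus, so its stalk at $x$ is a direct summand of its global cohomology. This stalk is $\bigoplus_{m>n}(\wedge^mL[-m])_x$, and no summand vanishes. On the other hand, $\Fil_n$ has finite dimensional cohomology.
\end{Remark}

\section{Liftings and arcs}\label{sec:lift}

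From now on $(X,D)$ is a logarithmic variety. In this section we compare its liftings with the sections $\sigma\colon L[-1]\to\Fil_1$ of the projection in the derived category. Such sections correspond to retractions $\rho$ of $\Fil_1$ by the rule $\rho\sigma=0$. The retraction is normalized exactly when $\rho_\gamma\circ\gamma^*\sigma=0$ for all arcs.

\begin{Proposition}\label{prop:lift}
Every lifting of $(X,D)$ determines a section $\sigma$, and every section arises in this way. An arc $\gamma$ lifts to the given lifting if and only if $\rho_\gamma\circ\gamma^*\sigma=0$.
\end{Proposition}

\begin{proof}
The chain map $\Fil_1\to L[-1]$ is termwise surjective. Its kernel $[\cP_{\le0}\to d\cP_{\le0}]$ is quasi-isomorphic to $\cO_{X'}$. Consider the \'etale stack associated with the following groupoids: the objects are the sections which are chain maps, and the morphisms are the homotopies $\Omega'\to\cP_{\le0}$. Since the terms of $L$ are vector bundles, the global objects of this stack give precisely the sections in the derived category. Its sheaf of isomorphism classes is a torsor under $\cT$, and its automorphism sheaves are $\ker(\Omega'^\vee\to E^\vee)$. Up to Frobenius twist, the stack of liftings has the same description. We construct a functor between them.

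Locally, a lifting embeds in a lifting $(\wt Y,\wt\Delta)$ which carries a logarithmic lift $\phi$ of Frobenius. The divided power envelope of $\wt X$ in $\wt Y$ is flat over $W_2(k)$, by the description in \ref{par:pd}. For $\wt s$ in the ideal of $\wt X$ write $\phi(\wt s)=\wt s^{\,p}+p\delta(\wt s)$. Then
\begin{equation}\label{eq:sigma}
\sigma(s')=\phi(\wt s)/p=-s^{[p]}+\delta(\wt s),\qquad \sigma(\omega')=\phi^*\wt\omega/p
\end{equation}
defines a chain map which is a section.

An isomorphism between two liftings of $(X,D)$ extends locally to the ambient pairs. The two lifts of Frobenius then differ by $p$ times a logarithmic derivation $h\colon\Omega^1_{Y'}(\log\Delta')\to\cO_Y$, and $h$ gives a homotopy between the two sections. Conjugating $\phi$ by the automorphism $1+pv$, for a logarithmic vector field $v$, changes $h$ by the twist $\pm v'$. This vanishes in $\cP$ if $v$ takes values in $I$. So the homotopy is independent of the extension, and it is additive under composition.

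We have obtained a functor which is $\pm1$ on automorphism sheaves. Replacing the equations $\wt s_b$ by $\wt s_b+pg_b$ adds $g_b^p$ to $\sigma(s'_b)$, so the functor is also bijective on the sheaves of isomorphism classes. It is therefore an equivalence of stacks.

Now let $\gamma$ be an arc and put $R=\kappa[[t]]$. Lift $\gamma$ to a logarithmic map $\wt\gamma$ from $\Spec W_2(\kappa)[[t]]$ to $\wt Y$, and write $\wt\gamma^*\wt s=pg(s)$. Other choices of $\wt\gamma$ differ by logarithmic derivations. Hence $\gamma$ lifts to $\wt X$ exactly when the class of $s'\mapsto g(s)^p$ vanishes in $\gamma^*\cT=\Hom(\gamma^*L[-1],R')$. Let $\phi_R$ be the lift of Frobenius with $\phi_R(t)=t^p$. The maps $\wt\gamma^*\phi$ and $\phi_R\wt\gamma^*$ differ by $p$ times a logarithmic derivation $h\colon\Omega'\to R$. Evaluating on $\wt s$ gives
\[
\gamma^*\delta(\wt s)=g(s)^p+h(ds').
\]
By \eqref{eq:sigma}, the map $\rho_\gamma\circ\gamma^*\sigma$ differs from $s'\mapsto g(s)^p$ by a map which factors through $\gamma^*\Omega'$. The two have the same class in $\gamma^*\cT$.
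\end{proof}

\section{Saturation along valuations}\label{sec:sat}

In this section we enlarge $\dR$ to a complex whose cohomology is the exterior algebra of a vector bundle. Let $K$ be the function field of $X$.

\begin{Lemma}\label{lem:val}
Let $V$ be a valuation ring of $K$ and let $y_1,\dots,y_N\in K^\times$. If $f\in K$ and $df\in\sum_aV\,d\log y_a$, then $f\in V+K^p$.
\end{Lemma}

\begin{proof}
We use two facts about a valuation ring $V$ of characteristic $p$. The modules $\Omega^i_V$ are torsion free \cite[6.5.21]{GR}, and the inverse Cartier operator $\Omega^i_V\to H^i(\Omega^\bullet_V)$ is bijective (Gabber, see \cite[Theorem 3.1]{KST}). Suppose first that $df\in\Omega^1_V$. Then $df$ is closed, and its class in $H^1(\Omega^\bullet_V)$ is torsion, hence zero. So $df=dw$ for some $w\in V$, and $f-w\in K^p$.

In general, extend the valuation $v$ to $K(t_1,\dots,t_N)$ by the Gauss rule
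\[
v\Big(\sum c_\beta t^\beta\Big)=\min_\beta\Big(v(c_\beta)+\sum_a\beta_av(y_a)/p\Big).
\]
Now $d\log y_a$ is the logarithmic differential of the unit $y_a/t_a^p$. By the first case there are polynomials $P$ and $Q\neq0$ with $v(fQ^p-P^p)\ge pv(Q)$. Choose $\beta$ with $v(Q_\beta t^\beta)=v(Q)$. The coefficient of $t^{p\beta}$ in $fQ^p-P^p$ is $fQ_\beta^p-P_\beta^p$. Hence $f-(P_\beta/Q_\beta)^p\in V$.
\end{proof}

\para\label{par:rz} Let $\fX=\varprojlim B$ be the Riemann--Zariski space, where $b\colon B\to X$ runs over the normal projective birational models. Its local rings are the valuation rings $V$ of $K$ with a center on $X$. Let $\fX'$ be the same space with the sheaf $\cO'=\cO_{\fX}^p$, and let $\pi\colon\fX'\to X'$ be the projection. The cohomology on $\fX'$ of a coherent sheaf or perfect complex pulled back from a model is the colimit of its cohomology on the models \cite[Tag 0A37]{St}.

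The map $E\to\Omega'$ is injective, since $X$ is generically smooth. Let $E^\flat$ be the saturation of $\pi^*E$ in $\pi^*\Omega'$, and put
\[
\Omega^\flat=\pi^*\Omega'/E^\flat\subset\Omega^1_{K'}.
\]
Both are vector bundles, and $\Omega^\flat$ has rank $\dim X$. They are already defined on the logarithmic Nash blow-up, that is, on the closure of the rational section given by $E$ of the Grassmann bundle of $\Omega'$.

Let $\cP_\eta$ be the generic stalk of $\cP$, and let $\epsilon\colon\cP_\eta\to K$ be the augmentation. For $V\in\fX$ define
\[
\cA_V=\{x\in\cP_\eta:\epsilon(Px)\in V\text{ for all }P\in\cD\},
\]
where $\cD$ stands for its stalk at the center of $V$. This is a $\cD$-stable $V'$-submodule which contains the stalk of $\cP$, and it is a ring by the Leibniz rule. Each $\cD x$ is finitely generated over $\cO_Y$. So the condition on $x$ is open in $V$, and the construction commutes with \'etale base change. The $\cA_V$ are thus the stalks of a sheaf of algebras $\cA$ with a connection. We define the \emph{saturation} by
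\[
\dR^\flat=\DR(\cA).
\]
It is a sheaf of differential graded $\cO'$-algebras with flat terms, and it receives a map from $\pi^*\dR$.

\begin{Proposition}\label{prop:sat}
The connection $\cA$ is of type $E^\flat$. The augmentation and the Cartier isomorphism of $K$ identify the algebra $\cH^*(\dR^\flat)$ with $\wedge^*\Omega^\flat\subset\Omega^*_{K'}$.
\end{Proposition}

\begin{proof}
The map $\pi^*\Omega'^\vee\to E^{\flat\vee}$ is surjective and $\cA$ is stable under $\psi$, so $S(E^{\flat\vee})$ acts on $\cA$. A local \'etale extension of a valuation ring is a valuation ring, so we may work in coordinates at a point $V$. Choose a basis $z_1,\dots,z_c$ of $E^{\flat\vee}_V$. The $\psi_a$ are linear forms in $z$ over $V'$, and they span $E^{\flat\vee}_V$. By \eqref{eq:nabla}, the operator $\nabla_a$ acts on $\cP^0_\eta$ as a power series $n_a\in V'[[z]]$ without constant term.

Choose a $K'[z]$-linear isomorphism $\cP^0_\eta\cong K'\langle\xi\rangle$ preserving $1$. The $K'$-linear maps $K'\langle\xi\rangle\to K$ form the ring $K[[z]]$, and $\epsilon$ corresponds to a series $u=\sum u_\beta z^\beta$ with $u_0=1$. By changing the isomorphism we may multiply $u$ by any series in $K'[[z]]$ with constant term $1$. The identity $d\epsilon(x)=\sum_a\epsilon(\nabla_ax)\,d\log y_a$ in $\Omega^1_K$ becomes
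\begin{equation}\label{eq:ode}
du=u\sum_an_a\,d\log y_a,
\end{equation}
where $d$ acts on the coefficients.

We claim that $u$ can be chosen in $V[[z]]$. Suppose that $u_\beta\in V$ for $|\beta|<m$. For $|\beta|=m$, equation \eqref{eq:ode} gives $du_\beta\in\sum V\,d\log y_a$. By Lemma \ref{lem:val} there are $c_\beta\in K'$ with $u_\beta-c_\beta\in V$. Multiplication by $1-\sum_{|\beta|=m}c_\beta z^\beta$ makes the coefficients of degree $m$ integral and leaves the lower ones unchanged. The product of these corrections converges, which proves the claim.

Now $u$ is a unit of $V[[z]]$. By \eqref{eq:nabla}, an element $x\in\cP^0_\eta$ lies in $\cA_V$ exactly when $\epsilon(z^\beta x)=\langle uz^\beta,x\rangle$ lies in $V$ for all $\beta$. Equivalently, $x$ pairs integrally with all of $V[[z]]$, that is, its coefficients lie in $V\cap K'=V'$. Hence
\[
\cA_V^0=V'\langle\xi\rangle=\Gamma(E^\flat_V).
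\]

Since $E^\flat$ is a subbundle, the projection $H(E^\flat)\to\bigoplus\wedge^i\Omega^\flat[-i]$ is a quasi-isomorphism. By Lemma \ref{lem:local}, the rule $e'_J\mapsto[e_J]$ is then an isomorphism $\wedge^i\Omega^\flat\to\cH^i(\dR^\flat)$. The Cartier isomorphism of $K$ sends $[e_J]$ back to $e'_J$, which proves the second assertion.
\end{proof}

\begin{Remark}\label{rem:onX}
The proof uses only that $V$ is normal, that $\Omega^\flat_V$ is free, and that the conclusion of Lemma \ref{lem:val} holds for the coordinates $y_a$. If the local rings of $X$ and their local \'etale extensions have these properties, then the construction and the proposition are valid on $X$ itself.
\end{Remark}

\section{Proof of the main theorems}\label{sec:proof}

We first prove Theorem \ref{thm:main} and its corollary, and then turn to Theorem \ref{thm:flat}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
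Proposition \ref{prop:lift} gives $(1)\Leftrightarrow(3)$, Proposition \ref{prop:coaction} gives $(2)\Leftrightarrow(4)$, and $(2)\Rightarrow(3)$ is clear. It remains to prove $(3)\Rightarrow(5)\Rightarrow(2)$.

An arc $\gamma$ with ring $R=\kappa[[t]]$ factors through the point $V=K\cap R$ of $\fX$. Since $\epsilon(\cA_V)\subset R$, the retraction $\rho_\gamma$ extends to $\gamma^*\dR^\flat$. By Proposition \ref{prop:sat} this complex has free cohomology, with $H^0=R'$. Thus $\rho_\gamma$ is its only retraction.

\smallskip
$(3)\Rightarrow(5)$. Let $\sigma$ be the section corresponding to a normalized retraction of $\Fil_1$, and let $\sigma^\flat\colon\pi^*L[-1]\to\dR^\flat$ be the induced map. Consider the triangle
\[
Q\to\pi^*L[-1]\to\Omega^\flat[-1],\qquad Q=[\pi^*E\to E^\flat].
\]
The complex $Q$ is a torsion sheaf placed in degree one. The cone of $\cO'\to\dR^\flat$ lies in degrees at least one, and its $\cH^1$ is torsion free. So $\sigma^\flat|_Q$ factors through the unit, by an element
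\[
g\in\Hom(Q,\cO')=H^0(\fX',\pi^*E^\vee/E^{\flat\vee}).
\]
For every arc, $\gamma^*g$ is the restriction of $\rho_\gamma\circ\gamma^*\sigma$ to $\gamma^*Q$, which is zero.

The section $g$ is defined on some normal model $B$. By the Cohen structure theorem, each local ring of $B$ of dimension one has a faithfully flat $k$-algebra map to a ring $\kappa[[t]]$ with $\kappa$ algebraically closed. This map is an arc, so $g$ vanishes in codimension one. A rational section of the vector bundle $E^{\flat\vee}$ on a normal variety is regular if it is regular in codimension one. Hence $g=0$.

Therefore $\sigma^\flat$ factors through a map $\Omega^\flat[-1]\to\dR^\flat$, which induces the identity on $\cH^1$. As in \cite{DI}, for $i<p$ we antisymmetrize and multiply:
\[
\wedge^i\Omega^\flat[-i]\to(\Omega^\flat[-1])^{\otimes i}\to(\dR^\flat)^{\otimes i}\to\dR^\flat .
\]
By Proposition \ref{prop:sat} these maps decompose $\tau^{<p}\dR^\flat$, and so give a retraction of it. There is no cohomology above degree $p$. The obstruction to extending the retraction to $\dR^\flat$ thus lies in $H^{p+1}(\fX',\wedge^p\Omega^{\flat\vee})$. This group vanishes, because every model has dimension at most $p$. Proposition \ref{prop:coaction} now gives $\dR^\flat\cong H(E^\flat)\cong\bigoplus\wedge^i\Omega^\flat[-i]$.

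\smallskip
$(5)\Rightarrow(2)$. A retraction $\rho^\flat$ of $\dR^\flat$ gives a map $f\colon\dR\to R\pi_*\cO'$ compatible with the units. Let $b\colon B\to X$ be a normal model. As $X$ is Gorenstein and pseudo-rational, duality gives
\[
\Hom(Rb_*\cO_B,\cO_X)=H^0(B,\omega_B\otimes b^*\omega_X^{-1})=H^0(X,\cO_X).
\]
So $\cO_X\to Rb_*\cO_B$ has a unique left inverse $t_B$. By uniqueness, the $t_B$ are compatible with refinement of the model. The complex $\Fil_m$ is perfect, so $f|_{\Fil_m}$ factors through some $Rb_*\cO_{B'}$, uniquely up to refinement. Composing with the twists of the $t_B$ gives compatible retractions of all the $\Fil_m$. They extend to a retraction $\rho$ of $\dR$.

To see that $\rho$ is normalized we use a theorem of Lodh \cite{Lod}, in the form \cite[Theorem 1.3]{IsY}. It states that $R^1b_*\cO_B=0$ for a proper birational map from a normal variety to a variety which is $S_3$ and pseudo-rational in codimension two. Thus $\tau^{\le1}R\pi_*\cO'=\cO_{X'}$. Since $\Fil_1$ lies in degrees at most one, $f|_{\Fil_1}$ factors through $\cO_{X'}$, necessarily by $\rho$. So $\pi^*\rho$ and $\rho^\flat$ agree on $\pi^*\Fil_1$. Finally $\gamma^*\rho^\flat=\rho_\gamma$, by the uniqueness noted at the beginning.
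\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hodge}]
The first assertion follows from (4) by taking cohomology. For the second, let $Y_0\subset Y$ be the intersection of the first $l$ coordinate hyperplanes, with local equations $y_1,\dots,y_l$. The local equations of $X$ remain a regular sequence on $Y_0$. So the divided power envelope of $Z$ in $Y_0$ is $\cP_Z=\cP/(y_1,\dots,y_l)$. Consider the maps
\[
\dR_Z=\cP_Z\otimes\Omega^\bullet_{Y_0}\longrightarrow\DR(\cP_Z)\longleftarrow\DR(\cP/(y_1^p,\dots,y_l^p))=\dR\otimes\cO_{Z'} .
\]
By \eqref{eq:weights}, the second map is surjective and its kernel has no part of weight zero. It is therefore a quasi-isomorphism. A retraction of $\dR$ thus induces one of $\dR_Z$, and Proposition \ref{prop:coaction} applies to $Z\subset Y_0$ with empty boundary.
\end{proof}

\begin{Remark}\label{rem:examples}
Let $X$ be smooth and liftable, and let $D$ be any effective divisor, with local equations $s$. The powers $\wt s^{\,p}$ define a lifting of $pD$. Every arc lifts to it, since $(t^mu+pg)^p\equiv t^{mp}u^p$ modulo $p^2$. So $(X,pD)$ always satisfies (1). This applies to the pair $(S,C)$ constructed below, which does not itself lift.

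Formality also holds for almost all reductions of a logarithmic variety in characteristic zero, if $X$ has rational singularities. Spread out a log resolution $b\colon(B,G)\to(X,D)$ over a smooth $\mathbb Z$-algebra, and shrink the base. On each closed fiber \cite{DI} then gives a retraction $\dR\to Rb_*\Omega^\bullet_B(\log G)\to Rb_*\cO_{B'}=\cO_{X'}$, and Proposition \ref{prop:coaction} applies.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{thm:flat}, parts (a) and (b)]
Formality implies liftability by Proposition \ref{prop:lift}. Conversely, fix a lifting, with section $\sigma$ and retraction $\rho_1$ of $\Fil_1$. It suffices to find a retraction of $\dR$.

(a) For $m<p$, symmetrization splits the product $(L[-1])^{\otimes m}\to\wedge^mL[-m]$. So the powers of $\sigma$ split $\Fil_{p-1}$. For $i<m$ the coherent sheaf $\cH^{-i}(\cR_m)$ has affine support, hence no higher cohomology. For $m\ge p$ we also have $H^{m+1}(X',\cH^{-m}\cR_m)=0$. Thus $H^1(X',\cR_m)=0$ for $m\ge p$, and Lemma \ref{lem:extend} applies.

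(b) Let $b\colon B\to X$ be a log resolution, and let $G$ be the reduced preimage of $D$. A hat denotes completion along $G$ or $D$. The sheaf $\widehat\cO_{B'}$ is supported on a curve. So the map $\cO_{B'}\to\widehat\cO_{B'}$ extends to $\Omega^\bullet_B(\log G)$, the obstructions being in $H^2$ and $H^3$ of sheaves on that curve. Since $Rb_*\widehat\cO_{B'}=\widehat\cO_{X'}$, we obtain a map $\dR\to\widehat\cO_{X'}$ sending $1$ to $1$.

By Lemma \ref{lem:extend}, $\cL$ is Zariski locally $\prod\cR_m$. For $m>0$ the sheaf $\cH^0(\cR_m)$ is coherent and supported on $D$, so completion does not change it. Our map therefore defines a global section $\rho_0$ of $\cH^0(\cL)$ with value $1$. After multiplying $\rho_0$ by an element of $1+H^0(X',\cT)$, we may assume that it has the same image in $\cH^0(\cL_1)$ as $\rho_1$.

On a surface, the only obstruction to lifting $\rho_0$ to $H^0(X',\cL)$ is the differential $d_2\rho_0\in H^2(X',\cH^{-1}\cL)$ of the hypercohomology spectral sequence. Its image in $H^2(X',\cH^{-1}\cL_1)$ is $d_2\rho_1=0$. The map $\cH^{-1}\cL\to\cH^{-1}\cL_1$ is surjective with kernel supported on $D$, so it is injective on $H^2$. Hence $d_2\rho_0=0$.
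\end{proof}

\para The example for (c) begins with a surface. Let $k$ be algebraically closed, let $C$ be a smooth projective curve of genus at least two, and let $f\colon C\to\mathbb P^1$ be a finite separable map. Then $(F,f)\colon C\to C'\times\mathbb P^1$ is birational onto its image. Blow up points until the strict transform is smooth. This gives a surface $S$ containing $C$. The surface lifts to $\wt S$ over $W(k)$, by blowing up sections in $\wt C'\times\mathbb P^1$, and every line bundle on $S$ lifts to $\wt S$.

The pair $(S,C)$ has no lifting to $W_2(k)$. Indeed, the derived direct image of $\cO_S$ on $C'$ is $\cO_{C'}$, so every lifting of $S$ maps to a lifting of $C'$. A lifting of the pair would thus lift $F\colon C\to C'$. Its differential divided by $p$ would be a non-zero map $F^*\omega_{C'}\to\omega_C$, which is impossible for reasons of degree.

Let $s$ be the equation of $C$, let $\wt M$ be a lifting of $\cO(C)$, and put
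\[
\cE=\{(a,b)\in\wt M\oplus\cO_{\wt S}:a\equiv bs\bmod p\},\qquad \wt X=\operatorname{Proj}S(\cE).
\]
The sheaf $\cE$ is locally free, with basis $x=(p,0)$ and $w=(\wt s,1)$. Its global section $(0,p)=pw-\wt sx$ defines a divisor $\wt D_1\in|\cO(1)|$. The second projection $\cE\to\cO_{\wt S}$ defines a section $\wt D_2=\{x=0\}$ of $\wt X\to\wt S$, on which $\cO(1)$ is trivial. Both divisors are flat over $W(k)$. On the special fiber $X$ we have
\[
D_1=\Sigma+T,\qquad D_2=\Sigma,
\]
where $\Sigma\cong S$ is a section and $T$ is the preimage of $C$. The divisor $\wt D_1$ is the blow-up of $\wt S$ along $C$. Blow-ups with non-liftable centers are also the source of the semistable examples of Sheng and Shentu \cite{SS}.

\begin{proof}[Proof of Theorem \ref{thm:flat}(c)]
We show that the complex $\dR$ of $(X,D_1,D_2)$ has no retraction. We omit the primes. Put $G=\Sigma+T$, a simple normal crossing divisor, and let $\Theta$ be the dual of $\Omega^1_X(\log G)$.

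Near $\Sigma$, where we set $w=1$, the map $\Omega^\vee\to E^\vee=\cO(D_1)\oplus\cO(D_2)$ is
\[
(\partial,a_1,a_2)\longmapsto(a_1sx-\partial(sx),\ a_2x-\partial x).
\]
Its image has the basis $(x,0)$, $(s,1)$. Away from $\Sigma$ it is surjective. Its kernel is $\Theta$, and its cokernel is $\cT=\cO(D_1)|_\Sigma\cong\cO_\Sigma$. Let $z$ be a global generator of $\cT$. Locally $\bigoplus\cR_m$ is quasi-isomorphic to the tensor product of $\wedge^\bullet\Theta$ with the Koszul complex of $xz\in\cO_X[z]$. Hence multiplication gives
\begin{gather*}
\cH^0\cR_m=\cO_\Sigma z^m\quad(m\ge1),\\
\cH^{-1}\cR_1=\Theta,\qquad \cH^{-1}\cR_m=\Theta|_\Sigma\,z^{m-1}\quad(m\ge2).
\end{gather*}

The torsion free quotient of $\Omega/E$ is $\Omega^1_X(\log G)$. The local rings of $X$ satisfy the conclusion of Lemma \ref{lem:val} for the coordinates $y_a$, because $\cH^1(\Omega^\bullet_X(\log G))$ is torsion free. By Remark \ref{rem:onX} we may form $\dR^\flat$ on $X$ itself. By Proposition \ref{prop:sat}, the augmentation $\dR^\flat\to\Omega^\bullet_X(\log G)$ is a quasi-isomorphism.

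Let $\rho_0$ be the canonical generator of $\cH^0$ of the dual of $\dR^\flat$. In the hypercohomology spectral sequence we have $d_2\rho_0=o\rho_0$, where $o\in H^2(X,\Theta)$ is, up to sign, the extension class of $\tau^{\le1}\Omega^\bullet_X(\log G)$. This class is the obstruction to lifting $(X,G)$, by \cite[4.2]{DI} or by the equivalence of stacks in Proposition \ref{prop:lift}. Local liftings of $(X,G)$ restrict to local liftings of $(\Sigma,T\cap\Sigma)=(S,C)$. So $o|_\Sigma\in H^2(\Sigma,\Theta|_\Sigma)$ maps to the obstruction to lifting $(S,C)$, up to sign. In particular
\[
o|_\Sigma\ne0 .
\]
By the naturality of $\mu$, the image of $\rho_0$ in $\cH^0(\cL)$ still satisfies $d_2\rho_0=o\rho_0$. It generates $\cH^*(\cL)$ freely over $\cH^*(\cR)$.

Suppose that $\dR$ has a retraction. Its image in $H^0(X,\cH^0\cL)$ is $u\rho_0$ for a series $u=\sum u_mz^m\in k[[z]]$ with $u_0=1$, and this image is killed by $d_2$. The Leibniz rule gives $d_2u+uo=0$. Take the component in $\cR_m$ and restrict it to $\Sigma$. We obtain
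\[
m\,u_m\,(d_2z)|_\Sigma+u_{m-1}\,o|_\Sigma=0\qquad(m\ge1).
\]
The case $m=1$ shows that $u_1\ne0$ and $(d_2z)|_\Sigma\ne0$. The remaining equations then read $mu_m=u_1u_{m-1}$. They give $u_1^p=p!\,u_p=0$, a contradiction.
\end{proof}

\begin{thebibliography}{ACH}

\bibitem[AS]{AS} P.~Achinger, J.~Suh, \emph{Some refinements of the Deligne--Illusie theorem}, Algebra Number Theory 17 (2023).

\bibitem[ACH]{ACH} D.~Arinkin, A.~C\u ald\u araru, M.~Hablicsek, \emph{Derived intersections and the Hodge theorem}, Algebr. Geom. 4 (2017).

\bibitem[Bh1]{Bh1} B.~Bhatt, \emph{$p$-adic derived de Rham cohomology}, arXiv:1204.6560.

\bibitem[Bh2]{Bh2} B.~Bhatt, \emph{Torsion in the crystalline cohomology of singular varieties}, arXiv:1205.1597.

\bibitem[BL]{BL} B.~Bhatt, J.~Lurie, \emph{The prismatization of $p$-adic formal schemes}, arXiv:2201.06124.

\bibitem[Del]{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

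\bibitem[DI]{DI} P.~Deligne, L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987).

\bibitem[GR]{GR} O.~Gabber, L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem[Hab]{Hab} M.~Hablicsek, \emph{Hodge theorem for the logarithmic de Rham complex via derived intersections}, arXiv:1503.00177.

\bibitem[IsY]{IsY} S.~Ishii, K.~Yoshida, \emph{On vanishing of higher direct images of the structure sheaf}, arXiv:2410.15282.

\bibitem[IY]{IY} R.~Ishizuka, S.~Yoshikawa, \emph{Hodge--Tate splitting and Akizuki--Nakano vanishing in positive characteristic}, arXiv:2609.00567.

\bibitem[Kat]{Kat} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

\bibitem[KST]{KST} M.~Kerz, F.~Strunk, G.~Tamme, \emph{Towards Vorst's conjecture in positive characteristic}, Compos. Math. 157 (2021); arXiv:1812.05342.

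\bibitem[Lod]{Lod} R.~Lodh, \emph{Birational invariance of $H^1(\mathcal O)$}, Arch. Math. 122 (2024).

\bibitem[OV]{OV} A.~Ogus, V.~Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'ES 106 (2007).

\bibitem[Pe1]{Pe1} A.~Petrov, \emph{Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator}, arXiv:2302.11389.

\bibitem[Pe2]{Pe2} A.~Petrov, \emph{Decomposition of de Rham complex for quasi-F-split varieties}, arXiv:2502.13356.

\bibitem[SS]{SS} M.~Sheng, J.~Shentu, \emph{Some examples of DR-indecomposable special fibers of semi-stable reductions over Witt rings}, arXiv:1710.07013.

\bibitem[St]{St} The Stacks project authors, \emph{The Stacks project}.

\bibitem[Ter]{Ter} G.~Terentiuk, \emph{Ogus--Vologodsky equivalence via stacks}, arXiv:2604.04317.

\end{thebibliography}
\end{document}
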